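\documentclass{amsart}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\grad}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Regularity of the convex envelope]{A short proof of interior regularity for the convex envelope of boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oberman and Silvestre showed that the convex envelope of $C^{1,\alpha}$ data on a sphere is $C^{1,\alpha}$ in the interior of the ball.
In this article we give a short proof of their theorem.
Any two supporting hyperplanes lie below a cone over the boundary data, and a single second difference of this cone bounds the difference of their slopes.
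The same proof applies on bounded convex domains of class $C^{1,\alpha}$.
\end{abstract}

\maketitle

\section{Introduction}
In this article we revisit a regularity theorem for the degenerate elliptic Dirichlet problem
\begin{align}
\lambda_1[u] &= 0 \qquad \text{in } \Omega, \tag{PDE}\label{lam}\\
u &= g \qquad \text{on } \partial\Omega, \tag{D}\label{D}
\end{align}
in which $\lambda_1[u]$ is the least eigenvalue of $D^2u$.
Its solution is the convex envelope of the boundary data $g$.

\subsubsection*{Interior regularity}
The main theorem of Oberman and Silvestre~\cite{OS} says that when $\Omega$ is the unit ball and $0<\alpha\le 1$, the $C^{1,\alpha}$ norm of $u$ on the ball of radius $1/2$ is controlled by the $C^{1,\alpha}$ norm of $g$.
We prove this statement in full as Theorem~\ref{thm:main}.

\subsubsection*{Comparison with a cone}
Supporting hyperplanes $L_1,L_2$ at two interior points meet above the segment joining those points.
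Take a point where they meet as the vertex of a cone over the graph of $g$.
This cone is the graph of a function $G$ which lies above both hyperplanes on all of $\R^n$, and which is as smooth as $g$ away from the vertex.
So for boundary points $y$ and small vectors $h$ of any direction,
\[
L_1(y+h)+L_2(y-h)\le G(y+h)+G(y-h)\le 2g(y)+C|h|^{1+\alpha}.
\]
The left side is affine in $y$, so the outer inequality extends to the interior with $u$ in place of $g$.
One choice of $h$ then gives the H\"older estimate for the gradient.

\subsection{The Convex Envelope}
Let $\Omega\subset\R^n$ be a bounded convex domain and let $g$ be continuous on $\partial\Omega$.
The convex envelope of $g$ is
\begin{equation}\tag{CE}\label{CE}
u(x)=\sup\{L(x)\mid L \text{ affine},\ L\le g \text{ on }\partial\Omega\},\qquad x\in\overline\Omega.
\end{equation}
Allowing all convex functions in the supremum gives the same values in $\Omega$.
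As in~\cite{OS}, the solution of \eqref{lam}, \eqref{D} means this function, which is the one produced by Perron's method; see also~\cite{Oberman}.
We will use only the formula~\eqref{CE}.

\subsection{Related results}
The closest earlier argument is the original one in~\cite{OS}.
From it we keep the plan of working with two supporting hyperplanes and raising their average to a better competitor in~\eqref{CE}.
There the amount of room is found by subtracting the average from $g$, locating the minimum, following a great circle through that point, comparing geodesic with Euclidean distances, and estimating a derivative between two chosen points of the circle.
The inequality displayed above replaces all of these steps.

Interior $C^{1,1}$ estimates for the homogeneous Monge-Amp\`ere equation go back to Trudinger and Urbas~\cite{TU}, and global ones to Caffarelli, Nirenberg and Spruck~\cite{CNS}.
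De Philippis and Figalli~\cite{DF} proved interior $C^{1,\alpha}$ regularity for the envelope of a Lipschitz, $(1+\alpha)$-semiconcave function on a convex $C^{1,\alpha}$ domain, through the convex geometry of the contact set.
For regularity up to the boundary, see \cite{DF,CTW}.
The proof below needs neither contact points nor Carath\'eodory's theorem, and it estimates the slopes directly, with no intermediate pointwise or semiconcavity estimate for $u$.

For envelopes of functions defined on all of $\R^n$, see~\cite{GR,KK} and the recent geometric proof of Cappello~\cite{Cappello}.
In that setting it is well known that an upper bound on second differences passes from a function to its envelope; see for example~\cite{ALM}.
With a boundary present, the idea of averaging two oppositely displaced competitors is due to Bedford and Taylor~\cite{BT}, who displaced plurisubharmonic functions by automorphisms of the complex ball; Dinew~\cite{Dinew} applied it to $(1+\alpha)$-semiconcave data.
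We borrow this idea.
What we add is the cone with its vertex on both hyperplanes, which makes ordinary translations available as the displacements.

\section{Supporting Hyperplanes and Cones}
Write $B_r$ for the open ball of radius $r$ about the origin, and $S_1=\partial B_1$.
In this section and the next, $\Omega=B_1$.
The norm $\norm{g}_{C^{1,\alpha}(S_1)}$ is the sum of $\sup|g|$, $\sup|\grad g|$, and the $\alpha$-H\"older seminorm of the tangential gradient $\grad g: S_1\to\R^n$.

\subsection{Supporting hyperplanes}
Suppose $|g|\le 1$.
By~\eqref{CE}, the function $u$ is convex on $\overline B_1$, with $|u|\le 1$ there and $u\le g$ on $S_1$.
A convex function has a supporting hyperplane at each interior point of its domain \cite[Theorem~23.4]{Rockafellar}.
So for each $x_0\in B_{1/2}$ there is an affine function $L(x)=u(x_0)+A\cdot(x-x_0)$ such that
\begin{equation}\tag{SH}\label{SH}
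L\le u \text{ in } \overline B_1,\qquad L\le g \text{ on } S_1,\qquad |A|\le 4.
\end{equation}
The bound on $A$ holds because $L(x_0)\ge-1$, while $L\le 1$ on the ball of radius $1/2$ about $x_0$.

\subsection{The cone over the boundary data}
\begin{defn}[Cone]\label{def:cone}
Given $z\in B_1$ and $c\in\R$, the cone over $g$ with vertex $(z,c)$ is the function $G:\R^n\to\R$ defined by
\[
G\bigl(z+t(y-z)\bigr)=c+t\bigl(g(y)-c\bigr),\qquad y\in S_1,\ t\ge 0.
\]
\end{defn}

\begin{lemma}\label{lem:cone}
Let $\norm{g}_{C^{1,\alpha}(S_1)}\le 1$, $|z|\le 1/2$ and $|c|\le 5$, and let $G$ be the cone over $g$ with vertex $(z,c)$.
\begin{enumerate}
\item If $L$ is affine, $L(z)=c$, and $L\le g$ on $S_1$, then $L\le G$ in $\R^n$.
\item There is a constant $C_0=C_0(n,\alpha)$ such that
\[
G(y+h)+G(y-h)\le 2g(y)+C_0|h|^{1+\alpha}\qquad\text{for } y\in S_1,\ |h|\le 1/4.
\]
\end{enumerate}
\end{lemma}

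\begin{proof}
(1) We have $L(z+t(y-z))=c+t(L(y)-c)\le c+t(g(y)-c)$ for $y\in S_1$ and $t\ge0$.

(2) For $x\ne z$, write $x=z+\rho\,(\pi-z)$ with $\rho=\rho(x)>0$ and $\pi=\pi(x)\in S_1$.
With $w=x-z$, solving the quadratic equation $|\pi|^2=1$ gives
\[
\rho=\frac{z\cdot w+\sqrt{(z\cdot w)^2+(1-|z|^2)|w|^2}}{1-|z|^2},
\qquad \pi=z+\frac{w}{\rho}.
\]
These functions are smooth in $(x,z)$ for $|z|<1$, $x\neq z$.
So their derivatives up to second order are bounded, in terms of $n$, on the compact set $3/4\le|x|\le5/4$, $|z|\le 1/2$.
Since $G=c+\rho\,(g\circ\pi-c)$,
\begin{equation}\label{gradG}
\grad G=(g\circ\pi-c)\,\grad\rho+\rho\,(D\pi)^T\,(\grad g\circ\pi).
\end{equation}
On the closed ball of radius $1/4$ about $y$, every factor in~\eqref{gradG} is bounded and $\alpha$-H\"older, with constants depending only on $n$ and $\alpha$.
The same is then true of $\grad G$.
As $G(y)=g(y)$, we obtain
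\[
G(y+h)+G(y-h)-2g(y)=\int_0^1\bigl(\grad G(y+sh)-\grad G(y-sh)\bigr)\cdot h\,ds\le C_0|h|^{1+\alpha}.
\qedhere
\]
\end{proof}

\section{$C^{1,\alpha}$ Regularity}
Before the proof, we note that no exponent better than $\alpha$ is possible.

\subsection{Optimal exponent example}
Let $n\ge2$, $0<\alpha<1$, and take $g$ to be the restriction to $S_1$ of $v(x)=|x\cdot e_1|^{1+\alpha}$.
Since $v$ is convex, $v\le u$.
Since $v$ is constant on chords parallel to $e_2$, and $u$ is convex, $u\le v$.
Thus $u=v$, which is not $C^{1,\beta}$ near the origin for any $\beta>\alpha$.

\subsection{Proof of the Regularity result}
\begin{thm}[Oberman and Silvestre]\label{thm:main}
Let $0<\alpha\le1$, let $g\in C^{1,\alpha}(S_1)$, and let $u$ be the convex envelope of $g$ in $B_1\subset\R^n$.
Then $u\in C^{1,\alpha}(B_{1/2})$, and
\[
\norm{u}_{C^{1,\alpha}(B_{1/2})}\le C\norm{g}_{C^{1,\alpha}(S_1)}
\]
with $C=C(n,\alpha)$.
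\end{thm}

\begin{proof}
Multiplying $g$ by a positive constant multiplies $u$ by the same constant, so we may suppose $\norm{g}_{C^{1,\alpha}(S_1)}\le1$.
Let $L_1,L_2$ be supporting hyperplanes~\eqref{SH} at distinct points $x_1,x_2\in B_{1/2}$, with slopes $A_1,A_2$, and put $\delta=|x_1-x_2|$.

\subsubsection*{Choose the vertex}
The function $L_1-L_2$ is nonnegative at $x_1$ and nonpositive at $x_2$.
So $L_1$ and $L_2$ take a common value $c$ at some point $z$ of the segment $[x_1,x_2]$, and $|c|\le|u(x_1)|+4\delta\le5$.
Let $G$ be the cone over $g$ with vertex $(z,c)$.

\subsubsection*{Translate and compare}
Fix $|h|\le1/4$.
By the two parts of Lemma~\ref{lem:cone}, for every $y\in S_1$,
\begin{align*}
L_1(y)+L_2(y)+(A_1-A_2)\cdot h
&=L_1(y+h)+L_2(y-h)\\
&\le G(y+h)+G(y-h)\le 2g(y)+C_0|h|^{1+\alpha}.
\end{align*}
Hence the affine function $\frac12\bigl(L_1+L_2+(A_1-A_2)\cdot h-C_0|h|^{1+\alpha}\bigr)$ is admissible in~\eqref{CE}.
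Its value at $x_1$ is therefore at most $u(x_1)=L_1(x_1)$, which means
\begin{equation}\label{key}
(A_1-A_2)\cdot h-C_0|h|^{1+\alpha}\le (L_1-L_2)(x_1)=(A_1-A_2)\cdot(x_1-z)\le|A_1-A_2|\,\delta.
\end{equation}

\subsubsection*{Conclude}
If $\delta\le1/8$, take $h$ in~\eqref{key} of length $2\delta$ and in the direction of $A_1-A_2$.
This gives $|A_1-A_2|\,\delta\le C_0(2\delta)^{1+\alpha}$.
If $\delta>1/8$, then $|A_1-A_2|\le8\le64\,\delta^\alpha$.
In both cases
\begin{equation}\label{holder}
|A_1-A_2|\le C\delta^\alpha.
\end{equation}
It follows that
\[
0\le u(x_2)-L_1(x_2)=(A_2-A_1)\cdot(x_2-z)\le C|x_2-x_1|^{1+\alpha}.
\]
As $x_2$ is arbitrary, $u$ is differentiable at $x_1$ with $\grad u(x_1)=A_1$, and likewise $\grad u(x_2)=A_2$.
So~\eqref{holder} is the H\"older estimate for $\grad u$.
Together with $|u|\le1$ and $|\grad u|\le4$, it proves the theorem.
\end{proof}

\section{Application to Other Convex Domains}
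The shape of the ball was used only to write down $\rho$.
We record the resulting extension, which is the counterpart for boundary data of the interior theorem of~\cite{DF}.
In particular, $B_{1/2}$ can be replaced by $B_r$ for any $r<1$.

\begin{thm}
Let $0<\alpha\le1$, let $\Omega\subset\R^n$ be a bounded convex domain of class $C^{1,\alpha}$, and let $u$ be the convex envelope of $g\in C^{1,\alpha}(\partial\Omega)$.
For $d>0$, put $\Omega_d=\{x\in\Omega\mid\dist(x,\partial\Omega)>d\}$.
Then $u\in C^{1,\alpha}(\Omega_d)$, and
\[
\norm{u}_{C^{1,\alpha}(\Omega_d)}\le C(\Omega,d,\alpha)\norm{g}_{C^{1,\alpha}(\partial\Omega)}.
\]
\end{thm}

\begin{proof}
Normalize $g$ as before.
Supporting hyperplanes at points of $\Omega_d$ have slope at most $2/d$.
Since $\Omega_d$ is convex, the vertex satisfies $z\in\Omega_d$ and $|c|\le1+2\diam(\Omega)/d$.
Define $G$, $\rho$ and $\pi$ with $\partial\Omega$ in place of $S_1$.
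Part (1) of Lemma~\ref{lem:cone} is unchanged, and we check part (2) for $|h|\le d/2$.

The function $\rho$ is the Minkowski functional of $\Omega$ centered at $z$.
It is $(1/d)$-Lipschitz, because $\Omega$ contains the ball of radius $d$ about $z$.
So within distance $d/2$ of $\partial\Omega$ we have $1/2\le\rho\le3/2$, and $\pi=z+(x-z)/\rho$ is Lipschitz.
The outer unit normal $\nu$ satisfies $\nu(y)\cdot(y-z)\ge d$ on $\partial\Omega$.
By the implicit function theorem, $\rho$ and $\pi$ are $C^1$ away from $z$, with
\[
\grad\rho=\frac{\nu(\pi)}{\nu(\pi)\cdot(\pi-z)},
\qquad
D\pi=\frac{I-(\pi-z)(\grad\rho)^T}{\rho}.
\]
Since $\nu$ is $\alpha$-H\"older, every factor in~\eqref{gradG} is again bounded and $\alpha$-H\"older on balls of radius $d/2$ about boundary points, uniformly for $z\in\Omega_d$.
This gives part (2), with $C_0=C_0(\Omega,d,\alpha)$.
The proof of Theorem~\ref{thm:main} now applies, with the two cases $\delta\le d/4$ and $\delta>d/4$.
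\end{proof}

\end{document}
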